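\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[a4paper,margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\J}{\mathcal J}
\newcommand{\HH}{\mathcal H}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Jac}{Jac}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}

\title[Hausdorff measure of exponential Julia sets]{A short proof of Peter's theorem on the Hausdorff measure of exponential Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Peter located the threshold between the gauge functions for which the Julia set of $\lambda e^z$ has infinite Hausdorff measure and those for which, when $0<\lambda<1/e$, it has measure zero. We give a short and elementary proof of his theorem. It also covers the threshold itself, where the measure is positive and, for $0<\lambda<1/e$, locally finite.
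\end{abstract}

\maketitle

\section{Main result and outline}

\subsection{Introduction and main result}

For $\lambda\in\C\setminus\{0\}$ put $E_\lambda(z):=\lambda e^z$, and write $E_\lambda^n$ for the iterates of this map. The \emph{Julia set} $\J(E_\lambda)$ consists of the points near which the iterates fail to be normal, and the \emph{escaping set} $I(E_\lambda)$ of the points whose orbit tends to $\infty$. Eremenko and Lyubich \cite{EL} proved that $I(E_\lambda)\subset\J(E_\lambda)$.

Let $h:[0,\varepsilon)\to[0,\infty)$ be a \emph{gauge function}, that is, a non-decreasing, right-continuous function with $h(0)=0$. The associated \emph{Hausdorff measure} is
\[
\HH^h(X):=\lim_{\delta\to0}\ \inf\Big\{\sum_i h(\diam U_i): X\subset\bigcup_iU_i,\ \diam U_i<\delta\Big\},
\]
where the covers are countable. By work of McMullen \cite{McM}, $\J(E_\lambda)$ always has Hausdorff dimension $2$, while its area is zero for $0<\lambda<1/e$ (see also \cite{EL}). To measure it one therefore needs a gauge function slightly larger than $t^2$.

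Fix $\lambda_0\in(0,1/e)$. The map $E_{\lambda_0}$ has a real repelling fixed point $\beta>1$, whose multiplier is also $\beta$. Let $\Phi$ be the K\oe nigs function at this point, continued along $[\beta,\infty)$ by its functional equation. Thus
\begin{equation}\label{koenigs}
\Phi(\beta)=0,\qquad\Phi'(\beta)=1,\qquad\Phi(E_{\lambda_0}(x))=\beta\,\Phi(x)\quad\text{for }x\geq\beta.
\end{equation}
Put $K:=\log2/\log\beta$. The following is the main theorem of \cite{Peter}.

\begin{theo}[Peter]\label{main}
Let $h(t)=t^2g(t)$ be a gauge function.
\begin{enumerate}
\item If
\[
\liminf_{t\to0}\frac{\log g(t)}{\log\Phi(1/t)}>K,
\]
then, for every $\lambda\in\C\setminus\{0\}$, the measure $\HH^h$ is infinite, and in fact not $\sigma$-finite, on $\J(E_\lambda)$.
\item If
\[
\limsup_{t\to0}\frac{\log g(t)}{\log\Phi(1/t)}<K,
\]
then $\HH^h(\J(E_\lambda))=0$ for every $\lambda\in(0,1/e)$.
\end{enumerate}
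\end{theo}

We give a new proof, which works with the single gauge function
\[
h_0(t):=t^2\,\Phi(\beta+1/t)^K.
\]
We show that $\HH^{h_0}(I(E_\lambda))=\infty$ for all $\lambda$, and that $\HH^{h_0}$ is finite on bounded subsets of $\J(E_\lambda)$ when $0<\lambda<1/e$. Theorem~\ref{main} is immediate from these two statements. Neither of its parts applies to $h_0$, and we have not found this borderline case in the literature.

In \cite{Peter}, the estimate from below uses McMullen's nested sets, built from packings by squares and controlled by Koebe's theorems. The estimate from above discards the non-escaping points by a theorem of Urba\'nski and Zdunik \cite{UZ} and then runs a long covering argument over many scales. A third step compares the K\oe nigs functions of different parameters. None of these steps is needed here. Beyond \eqref{koenigs} and basic properties of the Julia set, the only result from dynamics that enters our proof of Theorem~\ref{main} is the inclusion $I(E_\lambda)\subset\J(E_\lambda)$.

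For the estimate from below, we compress each period strip of $E_\lambda$ to about half its height before applying $E_\lambda$. Under the resulting map a whole half-plane escapes, and each of its orbits is shadowed by a true orbit. The shadowing map carries area to the required mass distribution. For the estimate from above, we integrate $h_0$ of the derivative over all inverse branches of $E_\lambda^n$. The identity $E_\lambda(z+\pi i)=-E_\lambda(z)$ shows that the result is bounded in $n$.

Several ingredients have well-known precedents. That each iteration loses half of the area underlies both \cite{McM} and \cite{Peter}. Iterating forward in a model and pulling back by logarithms is the method of Schleicher and Zimmer \cite{SZ} and of Rempe \cite[Section~4]{Rempe}; what we add is a model that fills a half-plane and has a computable Jacobian. The estimate from below ends with the usual mass distribution argument. Sums over inverse branches belong to the transfer operator technique, applied to exponential maps in \cite{UZ}. Concavity is used much as in our Lemma~\ref{gauge} by Bergweiler and Wang \cite[Section~3]{BW}. For further results on gauge functions in transcendental dynamics see \cite{BP,Peter2}, and for background the survey \cite{BR}.

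\subsection{Outline of the paper}
Section~2 collects the properties of $h_0$. Sections~3 and~4 contain the estimates from below and from above, and are independent of each other. In Section~5 we deduce Theorem~\ref{main}. We then add an extension to escaping sets for arbitrary parameters, which is not needed for that theorem.

\section{Notations and preliminaries}

\subsection{Notations}
We write $H_r:=\{z:\re z>r\}$. The principal logarithm is $\Log$, planar Lebesgue outer measure is $\area$, and $dA$ is the area element. For $s>0$ put
\[
\ell(s):=\log(1+s/\beta),\qquad G(s):=\Phi(\beta+s)^K,
\]
so that $h_0(t)=t^2G(1/t)$ for all $t>0$. We set $h_0(0):=0$. The iterates of $\ell$ are denoted by $\ell^j$, and $\ell^{-1}(s)=\beta(e^s-1)$.

\subsection{Basic results}

\begin{lemm}\label{gauge}
The function $G$ is positive, continuous, non-decreasing and unbounded. Moreover:
\begin{enumerate}
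\item $G(s)=2G(\ell(s))$;
\item $G(t)/G(s)\leq\big(\ell^j(t)/\ell^j(s)\big)^K$ for $0<s\leq t$ and $j\geq0$;
\item $G(se^x)\leq2G(s)$ for $x\leq s/2$;
\item $G(se^{(\log s)^2})/G(s)\to1$ as $s\to\infty$.
\end{enumerate}
\end{lemm}

\begin{proof}
From $\lambda_0e^\beta=\beta$ we get $E_{\lambda_0}(\beta+\ell(s))=\beta+s$. Hence $\Phi(\beta+s)=\beta^n\Phi(\beta+\ell^n(s))$ for all $n$. Since $0<\ell^n(s)\leq s/\beta^n$, it follows from \eqref{koenigs} that $\Phi(\beta+s)$ is positive and equals $\lim\beta^n\ell^n(s)$. Taking $n=1$ and using $\beta^K=2$ gives (a), so $G$ is unbounded.

Each $\ell^n$ is increasing and concave and vanishes at $0$. Therefore $\Phi(\beta+s)$ is non-decreasing and concave, and $\Phi(\beta+s)/s$ is non-increasing. This gives (b) for $j=0$. The general case follows because, by (a), the quotient $G(t)/G(s)$ is unchanged when $\ell$ is applied to both $s$ and $t$.

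Part (c) follows from (a) and $se^{s/2}\leq2e^{s/2}\sinh(s/2)=e^s-1\leq\ell^{-1}(s)$. Part (d) follows from (b) with $j=3$, since both $\ell^3(s)$ and $\ell^3(se^{(\log s)^2})$ are asymptotic to $\log\log\log s$.
\end{proof}

By (b) with $j=1$, we have $G(s)=O((\log s)^K)$ as $s\to\infty$, and $G(s)/s^2$ is eventually decreasing. So $h_0$ is a gauge function near $0$. By monotonicity of $G$ and (b) with $j=0$, we have $h_0(t)\sim t^2\Phi(1/t)^K$ as $t\to0$, and
\begin{equation}\label{double}
C^{-K}h_0(t)\leq h_0(Ct)\leq C^2h_0(t)\qquad(C\geq1,\ t>0).
\end{equation}
In particular, Lipschitz images of sets of finite $\HH^{h_0}$-measure have finite $\HH^{h_0}$-measure.

\section{The estimate from below}

In this section $\lambda\neq0$ is arbitrary and $E:=E_\lambda$.

\subsection{Preparations}
Choose $R\geq40$ so large that $|\lambda|e^x\sin(\pi/x)\geq2\beta e^{x/2}$ for $x>R$. For $k\in\Z$ let $c_k:=2\pi k-\arg\lambda$ and $S_k:=\{z:-\pi<\im z-c_k\leq\pi\}$. For $z=x+iy\in H_R\cap S_k$ define
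\[
\sigma(z):=x+ic_k+i\Big(\frac12-\frac1x\Big)(y-c_k),\qquad F(z):=E(\sigma(z)).
\]
Then $|\sigma(z)-z|\leq\pi$, and $F$ is injective on each set $H_R\cap S_k$. The point $F(z)$ has modulus $|\lambda|e^x$, and $|\arg F(z)|\leq\pi/2-\pi/x$. Thus
\[
\re F(z)\geq2\beta e^{x/2}\geq x,
\]
and $F$ maps $H_R$ into itself. With $t_0:=R/2$ and $t_{n+1}:=\ell^{-1}(t_n)$ we obtain
\begin{equation}\label{tower}
\re F^n(z)>2t_n,\qquad t_{n+1}\geq2t_n,\qquad G(t_n)=2^nG(t_0).
\end{equation}
Define maps $\Psi_n:H_R\to\C$ by $\Psi_0(z):=z$ and
\[
\Psi_{n+1}(z):=\sigma(z)+\Log\frac{\Psi_n(F(z))}{F(z)},\qquad\text{so that}\quad E\circ\Psi_{n+1}=\Psi_n\circ F.
\]

\begin{lemm}\label{shadow}
The maps $\Psi_n$ are well defined and have the following properties.
\begin{enumerate}
\item $\Psi_n$ is injective and $|\Psi_n(z)-z|\leq4$.
\item $\area\Psi_n^{-1}(D)\leq2^{n+1}\area D$ for every disc $D$.
\item There is a map $\Psi:H_R\to I(E)$ with $|\Psi-\Psi_n|\leq2\pi/t_n$ for all $n\geq1$.
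\end{enumerate}
\end{lemm}

\begin{proof}
Throughout, $x:=\re z$ and $w:=F(z)$, so that $|w|\geq x>40$.

(a) Suppose that the claim holds for $\Psi_n$. Then $\Psi_n(w)/w$ lies in the disc of radius $1/10$ about $1$, on which $\Log$ is $2$-Lipschitz. Hence $\Psi_{n+1}(z)$ is defined and
\[
|\Psi_{n+1}(z)-\sigma(z)|\leq8/|w|\leq1/5.
\]
This gives $|\Psi_{n+1}(z)-z|\leq4$, and it shows that $\Psi_{n+1}(z)$ lies in the same strip $S_k$ as $z$. On each set $H_R\cap S_k$ the map $E\circ\Psi_{n+1}=\Psi_n\circ F$ is injective. So $\Psi_{n+1}$ is injective.

(b) Away from the boundary lines of the strips, $F$ is a local diffeomorphism with Jacobian $(1/2-1/x)|w|^2$. By induction, $\Psi_n$ is smooth on an open subset of $H_R$ of full measure. Taking Jacobians in $E\circ\Psi_{n+1}=\Psi_n\circ F$, and using $E'=E$ and (a), we find that almost everywhere
\[
\Jac\Psi_{n+1}(z)=\Big(\frac12-\frac1x\Big)\frac{|w|^2}{|\Psi_n(w)|^2}\Jac\Psi_n(w)\geq\frac12\Big(1-\frac{10}x\Big)\Jac\Psi_n(w).
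\]
By \eqref{tower} it follows that
\[
\Jac\Psi_n\geq2^{-n}\prod_{j=0}^{n-1}\Big(1-\frac5{t_j}\Big)\geq2^{-n}\Big(1-\frac{10}{t_0}\Big)\geq2^{-n-1}.
\]
As $\Psi_n$ is injective, the change of variables formula gives (b).

(c) We have $|\Psi_1-\Psi_0|\leq\pi$. For $n\geq1$, the Lipschitz bound for $\Log$ gives
\[
|\Psi_{n+1}(z)-\Psi_n(z)|\leq\frac2{|w|}\,|\Psi_n(w)-\Psi_{n-1}(w)|\leq\dots\leq\pi\prod_{j=1}^n\frac2{|F^j(z)|}\leq\frac\pi{t_n}.
\]
Hence $\Psi:=\lim\Psi_n$ exists and $|\Psi-\Psi_n|\leq2\pi/t_n$. It satisfies $E\circ\Psi=\Psi\circ F$ and $|\Psi(z)-z|\leq4$. Consequently $E^n(\Psi(z))=\Psi(F^n(z))\to\infty$.
\end{proof}

\subsection{Infinite measure for the borderline gauge}

\begin{theo}\label{lower}
For every $\lambda\neq0$ we have $\HH^{h_0}(I(E_\lambda))=\infty$.
\end{theo}

\begin{proof}
Let $U\subset\C$ have diameter $r\in(0,1/t_0)$, and choose $n\geq1$ with $t_{n-1}<1/r\leq t_n$. By Lemma~\ref{shadow}(c), $\Psi_n$ maps $\Psi^{-1}(U)$ into a disc of radius $8r$. Moreover, $2^{n-1}G(t_0)=G(t_{n-1})\leq G(1/r)$. So Lemma~\ref{shadow}(b) yields
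\[
\area\Psi^{-1}(U)\leq2^{n+1}\cdot64\pi r^2\leq C\,h_0(\diam U),\qquad C:=256\pi/G(t_0).
\]
Letting $r\to0$ shows that the bound $\area\Psi^{-1}(U)\leq C\,h_0(\diam U)$ also holds when $U$ is a point. Summing it over a cover of $\Psi(Y)$, we obtain
\begin{equation}\label{mass}
\area Y\leq C\,\HH^{h_0}(\Psi(Y))\qquad\text{for every }Y\subset H_R.
\end{equation}
Now take $Y=H_R$.
\end{proof}

\section{The estimate from above}

In this section $0<\lambda<1/e$, and we put $E:=E_\lambda$ and $b:=\log(1/\lambda)>1$.

\subsection{Preparations}
The map $E$ sends the half-plane $\re z\leq1$ into the unit disc, which it maps into itself. By Montel's theorem and the invariance of the Julia set, every orbit in $\J(E)$ stays in $H_1$.

The branches of $E^{-1}$ on $H_1$ are
\[
L_k(w):=\Log w+b+2\pi ik,\qquad k\in\Z.
\]
Their images are disjoint, and their union is $P:=E^{-1}(H_1)\subset H_b\subset H_1$. Since $E(z+\pi i)=-E(z)$,
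\begin{equation}\label{half}
P\text{ and }P+\pi i\text{ are disjoint subsets of }H_1.
\end{equation}
We work in the coordinate $1/(2z)$, in which the Julia set is bounded. Let $\B_0$ consist of the map $w\mapsto1/(2w)$ on $H_1$, and let
\[
\B_{n+1}:=\{\psi\circ L_k:\psi\in\B_n,\ k\in\Z\}.
\]
For each $n$, the sets $\psi(H_1)$ with $\psi\in\B_n$ cover $J^*:=\{1/(2z):z\in\J(E)\}$.

\begin{lemm}\label{branch}
Let $M:=2b/(b-1)$. For $\psi\in\B_n$ and $w\in H_1$,
\[
|\psi'(w)|\leq\frac1{2b^n|w|}\qquad\text{and}\qquad\left|\frac{\psi''(w)}{\psi'(w)}\right|\leq\frac M{|w|}.
\]
\end{lemm}

\begin{proof}
This is clear for $n=0$. If $\chi=\psi\circ L_k$ and $z=L_k(w)$, then $|z|>b$ and
\[
\chi'(w)=\frac{\psi'(z)}w,\qquad\frac{\chi''(w)}{\chi'(w)}=\frac1w\left(\frac{\psi''(z)}{\psi'(z)}-1\right).
\]
Since $M/b+1\leq M$, the lemma follows by induction.
\end{proof}

The next lemma bounds the growth of $G$ during one iteration.

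\begin{lemm}\label{cost}
For every $c>0$ there are numbers $q_n\geq1$ with $\prod_{n\geq0}q_n<\infty$ such that
\[
G(se^x)\leq q_n(1+e^{-c/x})\,G(s)\qquad\text{whenever }x\geq1\text{ and }s\geq\max\{2x,b^n\}.
\]
\end{lemm}

\begin{proof}
By Lemma~\ref{gauge}(d) there is $n_0\geq1$ such that $G(se^{(\log s)^2})\leq(1+e^{-c})G(s)$ for $s\geq b^{n_0}$. By Lemma~\ref{gauge}(c) we have $G(se^x)\leq2G(s)$ in the whole range considered, so we may take $q_n:=2$ for $n<n_0$.

For $n\geq n_0$ take $q_n:=\exp\big(c/(n\log b)^2\big)$. If $x\leq(\log s)^2$, the claim holds by the choice of $n_0$. Otherwise $x>(n\log b)^2$, and it holds because $2\leq e^{c/x}(1+e^{-c/x})\leq q_n(1+e^{-c/x})$.
\end{proof}

\subsection{Locally finite measure for the borderline gauge}

\begin{theo}\label{upper}
If $0<\lambda<1/e$, then every bounded subset of $\J(E_\lambda)$ has finite $\HH^{h_0}$-measure.
\end{theo}

\begin{proof}
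Put
\[
m(\psi):=\int_{H_1}h_0(|\psi'(w)|)\,dA(w),\qquad\Sigma_n:=\sum_{\psi\in\B_n}m(\psi).
\]
We first show that the sequence $(\Sigma_n)$ is bounded. Since $G(s)=O((\log s)^K)$, we have $\Sigma_0<\infty$.

Let $\psi\in\B_n$. For $z\in P$ write $x:=\re z$ and $s:=1/|\psi'(z)|$. By Lemma~\ref{branch}, $s\geq2b^nx$, and $\log|\psi'|$ changes by at most $M\pi/x$ along the segment from $z$ to $z+\pi i$. With $c:=(2+K)M\pi$, it follows from \eqref{double} that
\[
h_0(|\psi'(z+\pi i)|)\geq e^{-c/x}h_0(|\psi'(z)|)=e^{-c/x}s^{-2}G(s).
\]
Together with \eqref{half}, this gives
\begin{equation}\label{parent}
m(\psi)\geq\int_P(1+e^{-c/x})\,s^{-2}G(s)\,dA(z).
\end{equation}
On the other hand, the substitutions $z=L_k(w)$, for which $|L_k'(w)|=1/|E(z)|$, give
\begin{equation}\label{children}
\sum_{k\in\Z}m(\psi\circ L_k)=\int_Ps^{-2}G\big(s|E(z)|\big)\,dA(z).
\end{equation}
Since $|E(z)|\leq e^x$, Lemma~\ref{cost} shows that the integrand in \eqref{children} is at most $q_n$ times the one in \eqref{parent}. Summing over $\psi$ we get $\Sigma_{n+1}\leq q_n\Sigma_n$. Hence $(\Sigma_n)$ is bounded.

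Now partition $H_1$ into half-open unit squares $T$. The sets $\psi(T)$ with $\psi\in\B_n$ cover $J^*$. With $C:=\sqrt2\,e^{\sqrt2M}$, Lemma~\ref{branch} gives
\[
\diam\psi(T)\leq C|\psi'(w)|\leq Cb^{-n}\qquad\text{for every }w\in T.
\]
For large $n$ we therefore have $h_0(\diam\psi(T))\leq C^2h_0(|\psi'(w)|)$ on $T$, by \eqref{double}. Integrating over $T$ and summing, we obtain
\[
\sum_{\psi\in\B_n}\sum_Th_0(\diam\psi(T))\leq C^2\,\Sigma_n.
\]
Thus $\HH^{h_0}(J^*)<\infty$. Every bounded subset of $\J(E)$ is a Lipschitz image of a subset of $J^*$, and the theorem follows.
\end{proof}

\section{The main theorem and its consequences}

\subsection{Proof of the main theorem}
Suppose that $h_1,h_2$ are gauge functions with $h_1(t)/h_2(t)\to0$ as $t\to0$. Then $\HH^{h_1}\leq\varepsilon\HH^{h_2}$ for every $\varepsilon>0$. So every set of $\sigma$-finite $\HH^{h_2}$-measure has zero $\HH^{h_1}$-measure. Recall also that $h_0(t)\sim t^2\Phi(1/t)^K$ and that $\Phi(1/t)\to\infty$ as $t\to0$.

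The hypothesis of (a) thus implies $h_0(t)/h(t)\to0$. If $\HH^h$ were $\sigma$-finite on $\J(E_\lambda)$, the subset $I(E_\lambda)$ would have zero $\HH^{h_0}$-measure, contrary to Theorem~\ref{lower}.

The hypothesis of (b) implies $h(t)/h_0(t)\to0$. By Theorem~\ref{upper}, $\HH^{h_0}$ is $\sigma$-finite on $\J(E_\lambda)$ for $0<\lambda<1/e$. Hence $\HH^h(\J(E_\lambda))=0$. \qed

\subsection{Consequences}
The map $\Psi$ sends bounded sets to bounded sets. So \eqref{mass} and Theorem~\ref{upper} show that, for $0<\lambda<1/e$ and all sufficiently large discs $D$ centred at $0$,
\[
0<\HH^{h_0}(\J(E_\lambda)\cap D)<\infty.
\]

In \cite[Section~5.3]{Peter} (arXiv version), part (b) is carried over to the escaping sets of all exponential maps by quasiconformal methods, with a constant depending on $\lambda$ in place of $K$. Restricting the domains of integration in Section~4 gives this extension with $K$ itself.

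\begin{theo}\label{general}
For every $\lambda\neq0$, the measure $\HH^{h_0}$ is $\sigma$-finite on $I(E_\lambda)$. Both parts of Theorem~\ref{main} therefore hold for all $\lambda\neq0$ when $\J(E_\lambda)$ is replaced by $I(E_\lambda)$.
\end{theo}

\begin{proof}
Write $E:=E_\lambda$ and now let $b:=\max\{4\pi,\log|\lambda|\}$. Put
\[
X:=\{z:\re E^j(z)\geq b+2\text{ for all }j\geq0\}.
\]
Every escaping point has an iterate in $X$, and local inverses of $E$ are locally Lipschitz. So it suffices to show that $X^*:=\{1/(2z):z\in X\}$ has finite measure.

The branches $L_k(w):=\Log w-\Log\lambda+2\pi ik$ are $(1/b)$-Lipschitz on $H_b$. Let $\B_n$ consist of the maps $\psi=1/(2L_{k_n}\circ\dots\circ L_{k_1})$. For such a $\psi$, write $w_0:=w$ and $w_j:=L_{k_j}(w_{j-1})$, and take as its domain
\[
\Omega_\psi:=\{w:\re w_j>b+1-2^{-j}\text{ for }0\leq j\leq n\}.
\]
Let $m(\psi)$ be the integral of $h_0(|\psi'|)$ over $\Omega_\psi$, and let $P_\psi:=\bigcup_kL_k(\Omega_{\psi\circ L_k})$. Then $P_\psi\subset\Omega_\psi\subset H_b$, so Lemma~\ref{branch} holds on $\Omega_\psi$ with the same proof.

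If $z\in P_\psi$, then $\re z_j>b+1-2^{-j-1}$ for $0\leq j\leq n$. Moving $z$ vertically by at most $\pi$ leaves $\re z_0$ unchanged and, inductively, moves $z_j$ by at most $\pi b^{-j}\leq2^{-j-1}$ for $j\geq1$. So the segment from $z$ to $z+\pi i$ lies in $\Omega_\psi$. Also $P_\psi$ and $P_\psi+\pi i$ are disjoint, as $\re E>0$ on $P_\psi$. Hence \eqref{parent} and \eqref{children} hold with $P_\psi$ in place of $P$. On $P_\psi$ we have $|E(z)|\leq e^{2x}$ and $s\geq\max\{4x,b^n\}$. Lemma~\ref{cost} is valid for any $b>1$. Applied with $2x$ and $2c$ in place of $x$ and $c$, it shows that $(\Sigma_n)$ is again bounded.

Finally, let $z\in X$ and $w:=E^n(z)$. Choose $\psi\in\B_n$ with $w_j=E^{n-j}(z)$ for $0\leq j\leq n$. As $w$ varies in its unit square $T$, the point $w_j$ moves by at most $\sqrt2\,b^{-j}$, so $T\subset\Omega_\psi$. Thus the sets $\psi(T)$ with $\psi\in\B_n$ and $T\subset\Omega_\psi$ cover $X^*$. The last paragraph of the proof of Theorem~\ref{upper} gives $\HH^{h_0}(X^*)<\infty$. The second assertion now follows as in Section~5.1.
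\end{proof}

If $E_\lambda$ has an attracting cycle, then $\J(E_\lambda)\setminus I(E_\lambda)$ has Hausdorff dimension less than $2$, by Urba\'nski and Zdunik \cite{UZ,UZ2}. This set then has zero $\HH^{h_0}$-measure. As in \cite{Peter}, one concludes from Theorem~\ref{general} that Theorem~\ref{main}(b) holds for these Julia sets as well.

\begin{thebibliography}{99}

\bibitem{BP} W. Bergweiler and J. Peter, \emph{Escape rate and Hausdorff measure for entire functions}, Math. Z. 274 (2013); arXiv:1203.0190.

\bibitem{BR} W. Bergweiler and L. Rempe, \emph{The escaping set in transcendental dynamics}, Jahresber. Dtsch. Math.-Ver. 127 (2025); arXiv:2507.11370.

\bibitem{BW} W. Bergweiler and J. Wang, \emph{Hausdorff measure of hairs without endpoints in the exponential family}, Math. Z. 281 (2015); arXiv:1502.01961.

\bibitem{EL} A. Eremenko and M. Lyubich, \emph{Dynamical properties of some classes of entire functions}, Ann. Inst. Fourier (Grenoble) 42 (1992), 989--1020.

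\bibitem{McM} C. McMullen, \emph{Area and Hausdorff dimension of Julia sets of entire functions}, Trans. Amer. Math. Soc. 300 (1987), 329--342.

\bibitem{Peter} J. Peter, \emph{Hausdorff measure of Julia sets in the exponential family}, J. London Math. Soc. (2) 82 (2010); arXiv:0903.0757.

\bibitem{Peter2} J. Peter, \emph{Hausdorff measure of escaping and Julia sets for bounded type functions of finite order}, Ergodic Theory Dynam. Systems 33 (2013); arXiv:1102.4933.

\bibitem{Rempe} L. Rempe, \emph{Topological dynamics of exponential maps on their escaping sets}, Ergodic Theory Dynam. Systems 26 (2006); arXiv:math/0309107.

\bibitem{SZ} D. Schleicher and J. Zimmer, \emph{Escaping points of exponential maps}, J. London Math. Soc. (2) 67 (2003), 380--400.

\bibitem{UZ} M. Urba\'nski and A. Zdunik, \emph{The finer geometry and dynamics of the hyperbolic exponential family}, Michigan Math. J. 51 (2003), 227--250.

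\bibitem{UZ2} M. Urba\'nski and A. Zdunik, \emph{Real analyticity of Hausdorff dimension of finer Julia sets of exponential family}, Ergodic Theory Dynam. Systems 24 (2004), 279--315.

\end{thebibliography}

\end{document}
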